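\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\PP}{\mathbb R\mathbf P}
\newcommand{\MK}{\mathbb M_K}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Free actions on Kervaire manifolds by regluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crowley and Hambleton proved that a Kervaire invariant one element of order two in dimension $2k$ gives free PL involutions on the Kervaire manifold $\MK^{4k+2}$, with any admissible characteristic bundle. We give a short proof. The main step is to deform a pinch map to a PL-homeomorphism. We factor its normal invariant through an iterated loop space whose cohomology leaves room for only one obstruction, and that obstruction vanishes because $S^{2k+1}\to\PP^{2k+1}$ has even degree. The same regluing method gives a direct proof that $\MK^{4k+2}$ and $S^{2k+1}\times S^{2k+1}$ admit free PL actions of the same groups of odd order.
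\end{abstract}

\maketitle

\section{Introduction}

The first closed manifold known to have no smooth structure was found by Kervaire \cite{Ke} in dimension ten, and it belongs to a family with one member in each dimension $4k+2$. Put $l=2k+1$ and let $\tau$ be the tangent bundle of $S^l$. The \emph{Kervaire manifold} $\MK^{2l}$ is the closed piecewise linear (PL) manifold formed by plumbing two copies of the disc bundle $D(\tau)$ and adding a cone on the boundary. We call the two zero sections its \emph{core spheres}. For $l=1,3,7$ the bundle $\tau$ is trivial and $\MK^{2l}=S^l\times S^l$.

Crowley and Hambleton \cite{CH} studied the finite groups which act freely on these manifolds. They observed, using \cite{BMM}, that a free involution can exist only when $k=2^j-1$. Their main construction produces involutions in these dimensions from the set $\theta_j\subset\pi^S_{2k}$ of elements with Kervaire invariant one.

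Let $\pi\colon S^l\to\PP^l$ be the double covering. An orientable PL-bundle $\xi$ of rank $l$ over $\PP^l$ is \emph{admissible} if $\pi^*\xi\cong\tau$; an example is the tangent bundle of $\PP^l$. A free involution on $\MK^{2l}$ has \emph{type $\xi$} if its orbit manifold contains a copy of $\PP^l$, with normal bundle $\xi$, whose preimage is a sphere representing a primitive homology class. (If the involution preserves orientation, then $\xi$ has to be orientable.) The purpose of this paper is to give a simpler proof of the following result.

\begin{thma}[{\cite[Theorem B and Theorem 8.5]{CH}}]
Let $k=2^j-1$ with $j\geq0$, and assume that some element of $\theta_j$ has order two. Then for every admissible bundle $\xi$ over $\PP^{2k+1}$ there is a free, orientation-preserving PL involution of type $\xi$ on $\MK^{4k+2}$.
\end{thma}

The hypothesis holds for $j=5$ (see \cite{Xu}), which gives involutions on $\MK^{126}$. It fails for $j\geq7$, by Hill, Hopkins and Ravenel \cite{HHR}. For $j\leq5$, the existence of \emph{some} free involution can now also be deduced from \cite[Theorem A]{CH} and the smoothability of $\MK^{4k+2}$, the last case of which is due to Lin, Wang and Xu \cite{LWX}. That route does not prescribe the type and does not cover $j=6$. Our proof uses none of these results.

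The method also applies to groups of odd order.

\begin{thmb}[{\cite[Theorem C]{CH}}]
Let $\Gamma$ be a finite group of odd order. There is a free PL action of $\Gamma$ on $\MK^{4k+2}$ if and only if there is one on $S^{2k+1}\times S^{2k+1}$.
\end{thmb}

We describe the proof of Theorem A and its relation to earlier work. The construction is that of \cite{CH}. The orbit manifold is a twisted double $D(\xi)\cup_gD(\xi)$, where $g$ is homotopic to a pinch map of $V=\partial D(\xi)$ built from one half of the Whitehead square. The difficulty is to show that the normal invariant of this pinch map vanishes in $[V,G/PL]$. In \cite[\S\S6--8]{CH} this is done in three stages: a formula obtained from tangential surgery and Spanier--Whitehead duality; the computation by Brumfiel, Madsen and Milgram \cite{BMM} of the Kervaire classes in $H^*(SG;\bZ/2)$; and a Kervaire invariant calculation for the one class which remains.

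We replace these stages by one observation. A Pontrjagin--Thom collapse factors the normal invariant as
\[
V\longrightarrow Y=\Omega^r\Sigma^r(S^{n}\vee S^{2n+1})\longrightarrow SG\longrightarrow G/PL,\qquad n=2k.
\]
By the Freudenthal theorem, $Y$ has no reduced cohomology below degree $2n$ except in degree $n$, and its integral cohomology in degree $2n$ is torsion-free. Since $SG$ is rationally trivial, only the class in degree $n$ can matter. Its pull-back to $V$ is dual to the mod~$2$ homology class of the sphere along which we pinch. This class is zero, since the sphere double covers $\PP^l$. We never need to identify the map $Y\to SG$.

Pinch maps go back to Novikov \cite{No}. The idea of factoring their normal invariants through a collapse map is taken from \cite[\S7]{CH}, which builds on Madsen, Taylor and Williams \cite{MTW}. Biswas \cite{Bi} has recently applied the formula of \cite{CH} to Stiefel manifolds, and for $V=\partial D(\tau)$ the easy part (i) of our Theorem~\ref{thm:pinch} also follows from that work. What is new here is the passage through $Y$ (Lemma~\ref{lem:Y}), and the proof of Theorem B by regluing, in place of the localization and propagation argument of \cite[\S9]{CH}. We work in the PL category, and do not revisit the results of \cite{CH} on smooth actions and smoothability.

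Section~\ref{sec:reglue} determines the effect of regluing by a pinch map, and Section~\ref{sec:normal} realizes pinch maps by PL-homeomorphisms. Theorems A and B are deduced in Sections~\ref{sec:A} and~\ref{sec:B}.

\section{Regluing and the Kervaire manifold}\label{sec:reglue}

From now on $l\geq5$ is odd, unless we say otherwise, and
\[
n=l-1,\qquad m=2l-1=2n+1.
\]
The Whitehead square $w=[\iota,\iota]\in\pi_m(S^l)$ is stably trivial and satisfies $2w=0$.

We use the PL surgery exact sequence \cite[Chap.~10]{Wa}, together with the following standard facts \cite[Chap.~13A]{Wa}, \cite[Chap.~2]{MM}.
\begin{enumerate}
\item For $i>0$, the group $\pi_i(G/PL)$ is $\bZ,0,\bZ/2,0$ when $i\equiv0,1,2,3\pmod4$. For $i\geq5$ the surgery obstruction $\pi_i(G/PL)\to L_i(\bZ)$ is an isomorphism.
\item The group $L_{d+1}(\bZ)$ acts trivially on the PL structure set of a closed, oriented manifold of dimension $d\geq5$.
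\item The map $L_{2l}(\bZ)\to L_{2l}(\bZ[\bZ/2],+)$ is an isomorphism, and the Whitehead group of $\bZ/2$ is zero.
\end{enumerate}

Let $V$ be a closed, oriented $m$-manifold and let $x\in\pi_m(V)$. Collapsing the boundary of a smaller disc inside a disc $D\subset V$ gives the \emph{pinch map}
\[
p(x)\colon V\longrightarrow V\vee S^m\xrightarrow{\ \id\vee x\ }V.
\]
We take $p(x)$ to be the identity outside $D$, and say that it \emph{pinches $x$ on $D$}. If $V$ is connected and $x$ factors through $S^l$, then $p(x)$ induces the identity on $\pi_1(V)$ and on the homology of the universal cover, so it is a homotopy equivalence.

For a closed, oriented, simply connected $2l$-manifold $A$, let $A_0$ be the complement of an open disc, and let $\varphi_A\in\pi_m(A_0)$ be the attaching map of that disc.

\begin{lemma}\label{lem:reglue}
Write $A=W\cup W'$ as a union of compact codimension zero submanifolds with common boundary $V$, where $W'$ is connected and $V$ is oriented as $\partial W'$. Let $p\colon V\to V$ pinch classes $x_1,\dots,x_q$ on disjoint discs $D_1,\dots,D_q$, and be the identity elsewhere. If $g\simeq p$, there is a homotopy equivalence
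\[
W\cup_gW'\ \simeq\ A_0\cup_{\varphi_A+x_1+\dots+x_q}e^{2l}
\]
extending an inclusion $W\subset A_0$. Here $g$ is viewed as a map $\partial W'\to\partial W$, and the $x_i$ are mapped to $\pi_m(A_0)$ through $W$.
\end{lemma}

\begin{proof}
We may take $g=p$. Join collars on the $D_i$ by tubes in $W'$, to obtain a $2l$-disc $B\subset W'$ with $B\cap V=\bigcup D_i\subset\partial B$. Put $A_0=A-\inn B$. Since $p$ is the identity outside the $D_i$, the space $W\cup_pW'$ is obtained by attaching $B$ to $A_0$. The attaching map is the inclusion of $\partial B$, except that it pinches $x_i$ on $D_i$ for each $i$.
\end{proof}

Now let $A$ be one of the manifolds $S^l\times S^l$ and $\MK^{2l}$, and let $A'$ be the other. Let $z\colon S^l\to A$ be the diagonal if $A$ is the product, and a core sphere if $A$ is the Kervaire manifold. In both cases $z$ is an embedding with normal bundle $\tau$. The next lemma is well known; compare \cite{Wa62} and \cite[Lemmas 5.2 and 8.4]{CH}.

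\begin{lemma}\label{lem:recognize}
A closed PL-manifold homotopy equivalent to $A_0\cup_{\varphi_A+z\circ w}e^{2l}$ is PL-homeomorphic to $A'$.
\end{lemma}

\begin{proof}
We have $A_0\simeq S^l\vee S^l$, where the inclusions $i_0,i_1$ of the two spheres are the factors or the cores. For the product, $\varphi_A=[i_0,i_1]$. Collapsing the antidiagonal shows that the Thom space of $\tau$ is $S^l\cup_we^{2l}$.

For the Kervaire manifold, Hilton's theorem \cite[Chap.~XI]{Wh} and the cup product pairing give $\varphi_A=[i_0,i_1]+i_0\circ a_0+i_1\circ a_1$, with suitable orientations, for some $a_0,a_1\in\pi_m(S^l)$. The collapse onto the Thom space of the core $i_0$ has degree one. It sends $i_1$ to a generator, and sends $i_0$ to zero because $\tau$ has Euler number zero. Hence $a_1=w$, and by symmetry $a_0=w$. Thus
\[
\varphi_{\MK}=[i_0,i_1]+[i_0,i_0]+[i_1,i_1].
\]
Now $z\circ w=[z,z]$, and $[i_1,i_0]=-[i_0,i_1]$ since $l$ is odd. If $A$ is the product, then $z=i_0+i_1$ and $\varphi_A+z\circ w=\varphi_{\MK}$. If $A=\MK^{2l}$ and $z=i_0$, then $\varphi_A+z\circ w=[i_0+i_1,i_1]$, which is the attaching map of a product. In both cases the complex in the statement is homotopy equivalent to $A'$.

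Since $\pi_l(G/PL)=0$, every element of $[A',G/PL]$ comes from $\pi_{2l}(G/PL)$, and so is trivial if its surgery obstruction is zero. As $L_{2l+1}(\bZ)=0$, the PL structure set of $A'$ has one element.
\end{proof}

\section{Realizing pinch maps by PL-homeomorphisms}\label{sec:normal}

This section contains the main step.

\begin{theorem}\label{thm:pinch}
Let $V$ be a closed, connected, oriented PL-manifold of dimension $m=2n+1$, with $|\pi_1(V)|\leq2$. Let $u\colon S^l\to V$ pull back the stable tangent bundle of $V$ trivially, and let $\alpha\in\pi_m(S^l)$. Then $p(u\circ\alpha)$ is homotopic to a PL-homeomorphism in each of the following cases:
\begin{enumerate}
\item[(i)] $\alpha$ is stably trivial;
\item[(ii)] $n\equiv2\pmod4$, the class $u_*[S^l]\in H_l(V;\bZ/2)$ is zero, and $H^{4i}(V;\bZ[\frac12])=0$ for all $i>0$.
\end{enumerate}
\end{theorem}

We will use Sullivan's description of $G/PL$ at the prime two.

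\begin{theorem}[Sullivan; see {\cite[Chap.~4]{MM}}]\label{thm:sullivan}
There is a homotopy equivalence
\[
(G/PL)_{(2)}\simeq E\times\prod_{i\geq1}\bigl(K(\bZ/2,4i+2)\times K(\bZ_{(2)},4i+4)\bigr),
\]
where $E$ has non-zero homotopy groups only in degrees $2$ and $4$.
\end{theorem}

Fix an integer $r\gg m$, and put
\[
T=S^l_+\wedge S^n\simeq S^n\vee S^{2n+1},\qquad Y=\Omega^r\Sigma^rT.
\]

\begin{lemma}\label{lem:Y}
Suppose that $n\equiv2\pmod4$. Let $X$ be a finite complex of dimension at most $2n+1$, and let $f\colon X\to Y$ induce zero on $H^n(-;\bZ/2)$. Then for every map $\Phi\colon Y\to SG$, the composite
\[
X\xrightarrow{\ f\ }Y\xrightarrow{\ \Phi\ }SG\longrightarrow(G/PL)_{(2)}
\]
is null-homotopic.
\end{lemma}

\begin{proof}
The space $Y$ is $(n-1)$-connected and $n\geq6$, so every map $Y\to E$ is null-homotopic. The other components of $Y\to(G/PL)_{(2)}$ are cohomology classes $\kappa_i$ of $Y$, one in each even degree $i\geq6$. It suffices to show that $f^*\kappa_i=0$ for $i\leq2n$.

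By the Freudenthal theorem the inclusion $T\to Y$ is $(2n-1)$-connected. Hence $H_n(Y;\bZ)=\bZ$, and $H_i(Y;\bZ)=0$ for $0<i<2n$, $i\neq n$. It follows that $\kappa_i=0$ for $i<2n$, $i\neq n$, and that
\[
H^{2n}(Y;\bZ_{(2)})=\Hom(H_{2n}(Y;\bZ),\bZ_{(2)})
\]
is torsion-free. The class $\kappa_{2n}$ lies in this group, since $4$ divides $2n$. It is pulled back from $H^{2n}(SG;\bZ_{(2)})$, which is finite because $SG$ is a connected $H$-space with finite homotopy groups. Therefore $\kappa_{2n}=0$. Finally, $\kappa_n$ has coefficients in $\bZ/2$, so $f^*\kappa_n=0$ by hypothesis.
\end{proof}

We recall how normal invariants are read off from the Pontrjagin--Thom construction (see \cite[Chap.~2]{MM} and \cite[\S2]{MTW}). Let $N\subset V\times\bR^r$ be a closed $m$-dimensional submanifold with trivialized normal bundle, whose projection to $V$ has degree one. Then $N\to V$ is a normal map. The collapse $\Sigma^rV_+\to S^r$ is adjoint to a map from $V$ to the degree one component of $\Omega^rS^r$, and hence to $SG$. The image of this map in $[V,G/PL]$ is the normal invariant of $N\to V$. Indeed, this is the usual correspondence between $[V,G/PL]$ and normal maps, applied to a trivial bundle.

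\begin{lemma}\label{lem:factor}
For $V$, $u$ and $\alpha$ as in Theorem~\ref{thm:pinch}, the normal invariant of $p(u\circ\alpha)$ is a composite
\[
V\xrightarrow{\ f\ }Y\xrightarrow{\ \Phi\ }SG\longrightarrow G/PL,
\]
where $f^*$ takes the generator of $H^n(Y;\bZ/2)$ to the Poincar\'e dual of $u_*[S^l]$. If $\alpha$ is stably trivial, then $\Phi$ is null-homotopic.
\end{lemma}

\begin{proof}
Let $\bR^r_+\subset\bR^r$ be an open half-space. Lift $u$, up to homotopy, to an embedding of $S^l$ in $V\times\bR^r_+$. Its normal bundle is trivial by our assumption on $u$, so we obtain an open tube
\[
S^l\times\bR^{n+r}\subset V\times\bR^r_+.
\]
Embed $S^m$ in this tube, using $\alpha$ in the first coordinate and the standard embedding in the second. The standard stable framings of $S^m$ and $S^l$ trivialize its normal bundle. Collapsing first onto the tube, and then onto a neighbourhood of $S^m$, gives maps
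\[
\Sigma^rV_+\xrightarrow{\ t\ }S^l_+\wedge S^{n+r}=\Sigma^rT\xrightarrow{\ \beta\ }S^r.
\]

Choose a point $v\in\bR^r$ in the opposite open half-space, and consider
\[
N=(V\times\{v\})\sqcup S^m\subset V\times\bR^r.
\]
The projection $N\to V$ is homotopic to $\id\sqcup(u\circ\alpha)$, and so has degree one. With compatible orientations, a $0$-surgery joining the two components turns it into $p(u\circ\alpha)\colon V\mathbin{\#}S^m=V\to V$. Thus $N\to V$ and the pinch map have the same normal invariant.

The two components of $N$ lie in opposite half-spaces, so the map $V\to\Omega^rS^r$ determined by $N$ is the loop sum of the constant map at the identity of $S^r$ and the adjoint of $\beta\circ t$. This is $\Phi\circ f$, where $f\colon V\to Y$ is the adjoint of $t$ and $\Phi$ is $\Omega^r\beta$ followed by loop sum with the identity.

The evaluation map $\Sigma^rY\to\Sigma^rT$ is an isomorphism on $H^{n+r}(-;\bZ/2)$. So the generator of $H^n(Y;\bZ/2)$ corresponds to the Thom class of the tube, which $t^*$ takes to the suspension of the Poincar\'e dual of $u_*[S^l]$.

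Finally, $\beta$ corresponds under the Pontrjagin--Thom isomorphism to the class of $(S^m,\alpha)$ in the framed bordism group $\Omega^{\rm fr}_m(S^l)\cong\pi^S_n\oplus\pi^S_m$. Its components are the stable class of $\alpha$ and the class of the standard framed sphere, which is zero. If $\alpha$ is stably trivial, then $\beta$ and $\Phi$ are therefore null-homotopic.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{thm:pinch}]
In case (i), the normal invariant of $p(u\circ\alpha)$ is trivial by Lemma~\ref{lem:factor}. In case (ii), it is trivial at the prime two by Lemmas~\ref{lem:Y} and~\ref{lem:factor}. The last hypothesis in (ii) makes all the groups $H^i(V;\pi_i(G/PL))$, $i>0$, finite $2$-groups. Hence $[V,G/PL]$ is a finite $2$-group, and the normal invariant is again trivial.

By facts (2) and (3) of Section~\ref{sec:reglue}, the homotopy equivalence $p(u\circ\alpha)$ is simple, and $L_{2l}(\bZ[\pi_1(V)])$ acts trivially on the structure set of $V$. The surgery exact sequence now shows that $p(u\circ\alpha)$ is homotopic to a PL-homeomorphism.
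\end{proof}

\section{The proof of Theorem A}\label{sec:A}

As in \cite{CH}, the hypothesis on $\theta_j$ enters only through the following result.

\begin{theorem}[Barratt--Jones--Mahowald {\cite[Cor.~3.2]{BJM}}]\label{thm:BJM}
Let $l=2^{j+1}-1$ with $j\geq3$. If $\theta_j$ contains an element of order two, then $w=2\alpha$ for some $\alpha\in\pi_{2l-1}(S^l)$.
\end{theorem}

Let $l=2k+1=2^{j+1}-1$, and let $\xi$ be admissible. Write $W=D(\xi)$ for a regular neighbourhood of the zero section, and put $V=\partial W$. Both manifolds are orientable. The double cover $\wt W$ induced by $\pi$ is $D(\tau)$. Since $\tau\oplus\bR$ is the product bundle, the untwisted double is
\[
\wt W\cup_{\id}\wt W=S(\tau\oplus\bR)=S^l\times S^l,
\]
and the zero section of the first copy is the diagonal $z$. If $j\leq2$, then $S^l\times S^l=\MK^{2l}$, and the covering involution over $W\cup_{\id}W$ proves the theorem. We therefore assume that $j\geq3$, and choose $\alpha$ with $2\alpha=w$. Note that $n\equiv2\pmod4$.

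\smallskip
\emph{The gluing map.} The only obstruction to a section of the spherical fibration $V\to W\simeq\PP^l$ is the Euler class in $H^l(\PP^l;\bZ)$. The map $\pi^*$ is injective on this group and $e(\tau)=0$, so there is a section $s\colon\PP^l\to V$, up to homotopy. Let
\[
u=s\circ\pi\colon S^l\to V.
\]
We check the hypotheses of Theorem~\ref{thm:pinch}\,(ii). The double cover $\wt V=\partial D(\tau)$ is simply connected, so $\pi_1(V)=\bZ/2$. The map $u$ lifts to $\wt V$, which is stably parallelizable. The cohomology of $\wt V$ lies in degrees $0$, $n$, $n+1$ and $2n+1$, so the transfer gives $H^{4i}(V;\bZ[\frac12])=0$ for $i>0$. Lastly,
\[
u_*[S^l]=2s_*[\PP^l]=0\in H_l(V;\bZ/2).
\]
Hence $p(u\circ\alpha)$ is homotopic to a PL-homeomorphism $g\colon V\to V$. We define
\[
M=W\cup_gW,
\]
a closed, orientable PL-manifold with fundamental group $\bZ/2$.

\smallskip
\emph{The double cover.} We have $\wt M=\wt W\cup_{\tilde g}\wt W$, where the lift $\tilde g$ of $g$ can be chosen homotopic to a map which pinches on two discs and is the identity elsewhere. Since the deck transformation preserves orientation, the two pinched classes are $u_0\circ\alpha$ and $u_1\circ\alpha$, where $u_0,u_1$ are the two lifts of $u$. In $\wt W$ these lifts are homotopic to $z$ and to the composite of $z$ with the antipodal map. As $l$ is odd, both are homotopic to $z$. So the two classes have sum
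\[
z\circ\alpha+z\circ\alpha=z\circ w\in\pi_m(\wt W).
\]
Lemma~\ref{lem:reglue}, with $A=S^l\times S^l$, gives $\wt M\simeq A_0\cup_{\varphi_A+z\circ w}e^{2l}$. By Lemma~\ref{lem:recognize}, $\wt M$ is PL-homeomorphic to $\MK^{2l}$.

The covering involution of $\wt M$ is free and preserves orientation. The zero section $\PP^l\subset W\subset M$ has normal bundle $\xi$, and its preimage corresponds under the above homotopy equivalence to the primitive class $z$. Thus the involution has type $\xi$.\qed

\section{The proof of Theorem B}\label{sec:B}

There is nothing to prove for $l=1,3$, so let $l\geq5$ be odd. Take $A$, $A'$ and $z$ as in Lemma~\ref{lem:recognize}. We show that a free PL action of $\Gamma$ on $A$ gives one on $A'$, which proves both implications.

Since $|\Gamma|$ is odd, the action preserves orientation. Each $\gamma\neq1$ has Lefschetz number zero, and hence has trace $2$ on $H_l(A;\bZ)=\bZ^2$. Being of finite order, it acts as the identity on this group. Thus $\gamma z\simeq z$, and the intersection number $z\cdot\gamma z=z\cdot z$ is zero.

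Perturb the embedding $z$ so that its projection to $A/\Gamma$ is an immersion with transverse double points. Each double point is labelled by a pair $\{\gamma,\gamma^{-1}\}$ with $\gamma\neq1$. Since $\gamma\neq\gamma^{-1}$, the double points with this label correspond bijectively to the points of $z\cap\gamma z$, so their signed count is zero. By the Whitney trick \cite[Theorem 5.2]{Wa}, the immersion is regularly homotopic to an embedding, which again has normal bundle $\tau$. The preimage of a tubular neighbourhood is an invariant submanifold
\[
\Gamma\times D(\tau)\subset A
\]
with connected complement, and the zero section of each component is homotopic to $z$.

Choose a section $s\colon S^l\to\partial D(\tau)$. By Theorem~\ref{thm:pinch}\,(i), the pinch map $p(s\circ w)$ is homotopic to a PL-homeomorphism $h$ of $\partial D(\tau)$. Cut out $\Gamma\times D(\tau)$ and glue it back by $\id\times h$. The result is a closed PL-manifold with a free $\Gamma$-action. By Lemma~\ref{lem:reglue}, it is homotopy equivalent to $A_0$ with a $2l$-cell attached by
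\[
\varphi_A+|\Gamma|\,(z\circ w)=\varphi_A+z\circ w,
\]
where we use that $|\Gamma|$ is odd and $2w=0$. By Lemma~\ref{lem:recognize}, this manifold is PL-homeomorphic to $A'$.\qed

\end{document}
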